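\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\demo}{\hfill$\Diamond$}

\title{Long nested code pairs close to the Singleton bound over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The codimension $\ell$ and the relative minimum distances $d_z,d_x$ of a pair of nested linear codes of length $n$ satisfy $\ell+d_z+d_x\le n+2$. Over a prime field $\F_p$, for $n\geq 2p$ and distances proportional to $n$, the known constructions miss this bound by an amount of order at least $n/\log p$. We replace the logarithm by a power of $p$. For every large prime and $p\le n\le p^{5/4-\eps}$ the loss is at most $n^{9/5}p^{-1+\eps}$. For almost all primes and $p\le n\le p^{3/2-\eps}$ it is at most $n^{3/2}p^{-3/4+\eps}$. This gives a power saving over the Gilbert--Varshamov bound for linear codes, ramp secret sharing schemes and asymmetric quantum codes over prime fields. The codes are defined on twists of modular curves, which we show to have far more than $p$ rational points and a genus far below the number of points.\\

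\noindent{\bf Keywords:} asymmetric quantum code, curves with many points, Gilbert--Varshamov bound, modular curve, nested codes, prime field, ramp secret sharing, Singleton bound.
\end{abstract}

\section{Introduction}\label{secintro}

Let $C_2\subset C_1\subseteq\F_q^n$ be linear codes. The quality of the pair is described by its codimension $\ell=\dim C_1-\dim C_2$ and its two relative minimum distances
$$d_z=M_1(C_1,C_2),\qquad d_x=M_1(C_2^\perp,C_1^\perp),$$
where $M_1(A,B)$ is the least Hamming weight of a word in $A\setminus B$. The Singleton bound says that the \emph{defect}
$$s=n+2-(\ell+d_z+d_x)$$
is non-negative. Galindo, Geil, Hernando and Ruano \cite{GGHR} study how large one of the three parameters can be made when the other two are prescribed and the length is well above the field size. This amounts to asking how small the defect can be.

The question has two standard applications. The pair defines a linear ramp secret sharing scheme with secrets in $\F_q^\ell$ and $n$ shares in $\F_q$. Any $t=d_x-1$ shares reveal nothing, and any $r=n-d_z+1$ shares determine the secret \cite{KUM}. The threshold gap is therefore $r-t=\ell+s$. Through the CSS construction the pair also defines an asymmetric quantum code with parameters $[[n,\ell,d_z/d_x]]_q$ \cite{SKR}. To treat all choices of parameters at once we use the following notation.

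\begin{definition}
Let $s_q(n)$ be the least integer $s\ge0$ with the following property. For all positive integers $\ell,d_z,d_x$ with $\ell+d_z+d_x\le n+2-s$, there is a pair in $\F_q^n$ of codimension $\ell$ whose relative minimum distances are at least $d_z$ and $d_x$.
\end{definition}

The benchmark used in \cite{GGHR} is Matsumoto's Gilbert--Varshamov bound \cite{Mat}.

\begin{theorem}\label{theGV}
An $[[n,\ell,d_z/d_x]]_q$ code exists whenever
$$\frac{1-q^{-2\ell}}{1-q^{-2n}}\;\sum_{i=1}^{d_x-1}\binom ni(q-1)^i\;\sum_{i=1}^{d_z-1}\binom ni(q-1)^i<q^{n-\ell}.$$
\end{theorem}

When $q$ is large and both distances are proportional to $n$, the binomial coefficients force a defect of order $n/\log q$ in this theorem.

Over large fields which are not prime one can do much better. Modular curves give a defect of order $n/\sqrt q$ when $q$ is a square \cite{Ihara,TVZ}, and the towers of \cite{BBGS} save a power of $q$ in the remaining non-prime cases. These constructions depend on a proper subfield.

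For a prime $p$ the situation is as follows. Reed--Solomon codes give $s_p(n)=0$ for $n\le p$, and there are no non-trivial MDS codes of length greater than $p+1$ \cite{Ball}. The Cartesian product codes of \cite{GGHR} are longer and are very good over small fields, but their designed defect grows linearly with $n$. For instance, on a square grid their designed distances satisfy $\sqrt{d_z}+\sqrt{d_x}\le\sqrt n+1$. Serre's class field towers \cite{Serre} give a defect of order $n/\log p$; see \cite{Beelen} for a survey. Recent improvements of the Gilbert--Varshamov bound by a factor of order $n$ \cite{YZ} change the defect by only $O(\log n/\log p)$. For $n\ge2p$ we know of no earlier result giving a defect $o(n/\log p)$, even for a single linear code of rate $1/2$.

In this paper we obtain a power saving over prime fields. We prove that for every $\eps>0$
\begin{align*}
s_p(n)&\le n^{9/5}p^{-1+\eps}&&\text{for all large primes $p$ and } p\le n\le p^{5/4-\eps},\\
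s_p(n)&\le n^{3/2}p^{-3/4+\eps}&&\text{for almost all primes $p$ and } p\le n\le p^{3/2-\eps}.
\end{align*}
At length $n=100p$, for example, the defect drops from order $p/\log p$ to $p^{4/5+o(1)}$, and to $p^{3/4+o(1)}$ for almost all $p$. The same bounds hold for the Singleton defect of a single linear code of any dimension. They follow from the existence of curves over $\F_p$ which have more than $n$ rational points and whose genus obeys these bounds.

Our curves are modular, but we use ordinary elliptic curves where \cite{Ihara,TVZ} use supersingular ones. The geometric ingredients are classical. Deuring's theory \cite{Deuring} was used by Schoof \cite{Schoof} to count elliptic curves with rational $N$-torsion, and twists of modular curves over finite fields appear in Howe's work on group orders \cite{Howe}. The case $m=1$ of Theorem~\ref{thecurve} below is essentially their computation. Twisting by an Atkin--Lehner involution goes back to Shih \cite{Shih}, and local points on such twists were studied by \"Ozman \cite{Ozman}. Modular curves have also been used in numerical searches for curves with many points \cite{DLMS}. Our contribution is to choose the level according to $p$ and so large that one class of elliptic curves already gives far more than $p$ points, and to prove that this choice can be made. The Atkin--Lehner twist is what makes it possible for every large prime.

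Section~\ref{seccurves} attaches a curve, and hence a family of code pairs, to a solution of $4p=mu^2+DN^2$. Section~\ref{secall} finds good solutions for all large primes, and Section~\ref{secmost} finds better ones for almost all primes. Section~\ref{seccon} discusses the limits of the method. An exponential sum estimate is proved in the appendix. Examples close with the symbol $\Diamond$.

\section{Codes defined from twisted modular curves}\label{seccurves}

Unless stated otherwise, a curve is smooth, projective and geometrically irreducible. We first recall how a curve gives nested pairs.

\begin{proposition}\label{propcodes}
Suppose that a curve of genus $g$ over $\F_p$ has more than $n$ rational points. Then $s_p(n)\le2g$. Moreover, for $1\le k\le n-g$ there is a linear code over $\F_p$ of length $n$, dimension $k$ and minimum distance at least $n-k+1-g$.
\end{proposition}

\begin{proof}
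Let $P_0,\ldots,P_n$ be distinct rational points, and let $C(b)$ be the code obtained by evaluating the Riemann--Roch space $L(bP_0)$ at $P_1,\ldots,P_n$. For $b<n$ its dimension is at least $b+1-g$, with equality if $b\ge2g-1$. Its minimum distance is at least $n-b$, and that of its dual is at least $b-2g+2$ \cite[Chapter 2]{Sti}.

Given $\ell+d_z+d_x\le n+2-2g$, put $b=d_x+2g-2$. Then $2g-1\le b$ and $b+\ell\le n-d_z$, so the pair $C(b)\subset C(b+\ell)$ has the required parameters. For the last claim take a $k$-dimensional subcode of $C(k+g-1)$.
\end{proof}

For positive integers $m$ and $N$ write
$$\psi(m)=m\prod_{l\mid m}\Big(1+\frac1l\Big),\qquad \mu(N)=\frac12\#\mathrm{SL}_2(\Z/N\Z)=\frac{N^3}2\prod_{l\mid N}\Big(1-\frac1{l^2}\Big),$$
where $l$ runs over primes. We have $\psi(m)\le m(1+\log m)$ and $N^3/4\le\mu(N)\le N^3/2$. For a negative integer $\Delta\equiv0,1\pmod4$, let $h(\Delta)$ be the class number of the quadratic order of discriminant $\Delta$. We need three known facts.

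\begin{enumerate}
\item[(F1)] (\cite{DR,KM}) Let $N\ge3$, $\gcd(m,N)=1$ and $p\nmid mN$. Consider tuples $(E,G,Q_1,Q_2)$, where $E$ is an elliptic curve, $G$ is a cyclic subgroup of order $m$, and $Q_1,Q_2$ is a basis of $E[N]$. They have a fine moduli scheme over $\F_p$, with a smooth projective compactification $\mathcal X$. The components $X_\zeta$ of $\mathcal X$ over $\overline\F_p$ are indexed by the value $\zeta=e_N(Q_1,Q_2)$ of the Weil pairing. Each has the genus of the complex modular curve of $\Gamma_0(m)\cap\Gamma(N)$, namely
\begin{equation}\label{eqgenus}
1+\frac{\psi(m)\mu(N)}{12}-\frac{c_\infty}2,
\end{equation}
where $c_\infty\ge2$ is the number of cusps.

\item[(F2)] (\cite{Deuring}, see also \cite{Schoof}) If $p$ is odd and $\Delta$ is a non-zero square modulo $p$, then exactly $h(\Delta)$ isomorphism classes of elliptic curves over $\overline\F_p$ have as endomorphism ring the order of discriminant $\Delta$.

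\item[(F3)] (Galois descent \cite{Weil}) Let $\mathcal X$ be a projective scheme over $\F_p$ with Frobenius map $F$, and let $w$ be an $\F_p$-automorphism of finite order. Then $\mathcal X\otimes\overline\F_p$ has a model over $\F_p$ whose Frobenius map is $F\circ w$. A component which is stable under $F\circ w$ is defined over $\F_p$ in this model.
\end{enumerate}

\begin{definition}
Let $p$ be an odd prime. A quadruple $(m,u,D,N)$ of positive integers is \emph{admissible} for $p$ if
\begin{equation}\label{eqmain}
4p=mu^2+DN^2
\end{equation}
and if $N\ge3$, $\gcd(m,N)=1$, $p\nmid muN$, $mD>4$ and $-mD\equiv0,1\pmod4$.
\end{definition}

Equation (\ref{eqmain}) can be rewritten as
\begin{equation}\label{eqdisc}
(mu)^2-4mp=-mDN^2 .
\end{equation}
Hence the congruence modulo $4$ holds automatically when $N$ is odd.

\begin{example}\label{ex1}
The quadruple $(1,6,8,11)$ is admissible for $p=251$. It expresses that $251$ is the norm of $3+11\sqrt{-2}$. On a suitable elliptic curve over $\F_{251}$ with endomorphism ring $\Z[\sqrt{-2}]$, this number is the Frobenius endomorphism. It acts on the $11$-torsion as the scalar $3$. If we twist the modular curve of level $11$ so as to cancel this scalar, then all $\mu(11)=660$ points above the elliptic curve become rational.\demo
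\end{example}

In general the role of Frobenius is played by an endomorphism of degree $mp$, and the twist has to cancel an isogeny of degree $m$ as well.

\begin{theorem}\label{thecurve}
Let $(m,u,D,N)$ be admissible for $p$. Then there is a curve $X$ over $\F_p$ whose genus $g$ is given by (\ref{eqgenus}), and
$$\#X(\F_p)\ge h(-mD)\,\mu(N),\qquad g\le\frac{\psi(m)\,\mu(N)}{12}.$$
\end{theorem}

\begin{proof}
Let $\mathcal O$ be the order of discriminant $-mD$, and put
$$\gamma=\frac{mu+N\sqrt{-mD}}2 .$$
By (\ref{eqdisc}), $\gamma$ has trace $mu$ and norm $mp$, so
\begin{equation}\label{eqsquare}
\gamma^2=m(u\gamma-p).
\end{equation}
The order $\Z[\gamma]$ has discriminant $-mDN^2$, and therefore equals $\Z+N\mathcal O$. Choose $a\in\Z$ with $\gamma\equiv a\pmod{N\mathcal O}$. Taking norms gives $a^2\equiv mp\pmod N$. In particular $a$ is invertible modulo $N$.

We first define the curve. Let $\mathcal X$ be as in (F1), and let $w$ be given by
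$$(E,G,Q_1,Q_2)\longmapsto\big(E/G,\;E[m]/G,\;a^{-1}Q_1+G,\;a^{-1}Q_2+G\big).$$
This map is defined over $\F_p$. Identifying $E/E[m]$ with $E$ through multiplication by $m$, we see that $w^2$ multiplies the basis by $ma^{-2}$. So $w$ is an automorphism of finite order, and it extends to the compactification. The map $w$ raises the Weil pairing to the power $ma^{-2}$, and $F$ raises it to the power $p$. Since $mpa^{-2}\equiv1\pmod N$, the map $F\circ w$ preserves each component. Fix $\zeta$. By (F3), $X_\zeta$ has a model $X$ over $\F_p$ whose rational points are the fixed points of $F\circ w$ on $X_\zeta$. The claims about the genus follow from (F1).

To describe $F\circ w$, let $\phi:E\to E/G\to(E/G)^{(p)}$ be the quotient map followed by the Frobenius isogeny. Then
\begin{equation}\label{eqfw}
(F\circ w)(E,G,Q_1,Q_2)=\big((E/G)^{(p)},\;\phi(E[m]),\;a^{-1}\phi(Q_1),\;a^{-1}\phi(Q_2)\big).
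\end{equation}

We now find fixed points. By (\ref{eqdisc}) and $p\nmid muN$, the number $-mD$ is a non-zero square modulo $p$. Let $E$ be one of the $h(-mD)$ elliptic curves given by (F2). The endomorphism $\gamma\bar\gamma=mp$ is inseparable, so one of its two factors is. We choose the identification of $\mathrm{End}(E)$ with $\mathcal O$ so that $\gamma$ is inseparable. As $p\nmid m$, its inseparable degree is $p$, and its kernel $G$ in $E(\overline\F_p)$ has order $m$.

The group $G$ is cyclic. Otherwise it would contain $E[l]$ for a prime $l\mid m$. Then $\gamma\in l\mathcal O$, so $\Z+N\mathcal O\subseteq\Z+l\mathcal O$ and $l\mid N$, contrary to $\gcd(m,N)=1$.

The isogeny $E/G\to E$ induced by $\gamma$ is purely inseparable of degree $p$. Hence $\gamma=\iota\circ\phi$ for an isomorphism $\iota:(E/G)^{(p)}\to E$. Through $\iota$, the right side of (\ref{eqfw}) is isomorphic to
$$\big(E,\;\gamma(E[m]),\;a^{-1}\gamma(Q_1),\;a^{-1}\gamma(Q_2)\big).$$
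The group $\gamma(E[m])$ has order $m$, and by (\ref{eqsquare}) it is killed by $\gamma$. So it equals $G$. Furthermore $\gamma$ acts on $E[N]$ as the scalar $a$. Therefore $(E,G,Q_1,Q_2)$ is a fixed point for \emph{every} basis $Q_1,Q_2$.

There are $2\mu(N)$ bases with pairing $\zeta$, and $\mathrm{Aut}(E)=\{\pm1\}$ because $mD>4$. Thus each of the $h(-mD)$ elliptic curves contributes $\mu(N)$ points to $X(\F_p)$.
\end{proof}

\begin{example}\label{ex2}
We continue Example~\ref{ex1}. The curve has genus $26$ and at least $660$ points over $\F_{251}$, so $s_{251}(659)\le52$. In particular there is a $[[659,109,300/200]]_{251}$ code. For the same length and distances, Theorem~\ref{theGV} applies only when $\ell\le7$.

Table~\ref{tab1} lists further curves. The first one meets the Hasse--Weil--Serre bound $p+1+g\lfloor2\sqrt p\rfloor$. Around rate $1/2$, a curve improves on the Gilbert--Varshamov bound roughly when its ratio of points to genus exceeds $\log_2p$.\demo
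\end{example}

\begin{table}[h]
\centering\footnotesize
\begin{tabular}{cc|rrrrr}
$p$&$(m,u,D,N)$&$h(-mD)$&points $\ge$&genus&ratio&$\log_2p$\\ \hline
$107$&$(1,6,8,7)$&$1$&$168$&$3$&$56.0$&$6.7$\\
$251$&$(1,6,8,11)$&$1$&$660$&$26$&$25.4$&$8.0$\\
$10957$&$(2,15,82,23)$&$8$&$48576$&$1255$&$38.7$&$13.4$\\
$65537$&$(1,2,64,64)$&$2$&$196608$&$7425$&$26.5$&$16.0$\\
$2^{64}-2^{32}+1$&$(1,2^{32}-2,3\cdot2^{24},2^{20})$&$2^{11}$&$3\cdot2^{68}$&$<2^{55}$&$>24576$&$64.0$
\end{tabular}
\caption{Curves obtained from Theorem~\ref{thecurve}.}\label{tab1}
\end{table}

To use Theorem~\ref{thecurve} asymptotically we need Siegel's theorem \cite{Siegel}. Together with the class number formula for orders \cite[Theorem 7.24]{Cox} and the elementary upper bound, it gives
\begin{equation}\label{eqsiegel}
|\Delta|^{1/2-\eta}\ll_\eta h(\Delta)\ll_\eta|\Delta|^{1/2+\eta}\qquad\text{for every }\eta>0 .
\end{equation}
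Here $A\ll B$ means $A=O(B)$. If $DN^2$ is of order $p$, the curve therefore has about $N^2\sqrt{mp}$ points and genus about $mN^3$.

\section{Arbitrary large primes}\label{secall}

For given $m$ and $N$, equation (\ref{eqmain}) asks for a solution $u<2\sqrt{p/m}$ of a quadratic congruence modulo $N^2$. The number of points exceeds $p$ when $N^2$ is larger than the range allowed for $u$, and then a solution is an exceptional event. We force this event by letting $m$ vary, since the congruence is linear in $m$. The following lemma is proved in Appendix~\ref{apa}.

\begin{lemma}\label{lembox}
Let $N$ be an odd prime and $c$ an integer not divisible by $N$. Let $I$ and $J$ each consist of at most $N^2$ consecutive integers. The number of $(u,m)\in I\times J$ with $mu^2\equiv c\pmod{N^2}$ is
$$\frac{\#I\,\#J}{N^2}\Big(1-\frac1N\Big)+O(N\log^2N),$$
with an absolute implied constant.
\end{lemma}

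\begin{theorem}\label{theall}
Let $0<\eps<1/4$, and let $p$ be a prime which is sufficiently large in terms of $\eps$. For every integer $n$ with $p\le n\le p^{5/4-\eps}$, there is a curve over $\F_p$ with more than $n$ rational points whose genus $g$ satisfies
$$s_p(n)\le2g\le n^{9/5}p^{-1+\eps}.$$
\end{theorem}

\begin{proof}
Implied constants depend only on $\eps$. Choose a prime $N$ with $n^{1/5}\le N\le2n^{1/5}$, and put
$$L=p^{\eps/4},\qquad U=\frac p{N^3L},\qquad M=\frac{N^6L^2}p .$$
Then $MU^2=p$ and $MU=N^3L$. Since $p\le N^5$, we have $U\le N^2$. For large $p$,
\begin{equation}\label{eqsize}
N^4L^2\le16\,p^{1-4\eps/5+\eps/2}\le p,
\end{equation}
so also $M\le N^2$. It follows that both $U$ and $M$ are at least $NL$.

Apply Lemma~\ref{lembox} with $c=4p$ to the integers in $(U/2,U]$ and $(M/2,M]$. The main term is $\gg NL$, which exceeds the error term. We obtain $u$ and $m$ in these intervals such that
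$$D=\frac{4p-mu^2}{N^2}$$
is an integer. Since $mu^2\le p$, we have $D\ge3p/N^2$, and so
$$mD\ge\frac M2\cdot\frac{3p}{N^2}\ge N^4L^2 .$$
The numbers $m,u,N$ are smaller than $p$. The prime $N$ is odd, and it does not divide $m$ because it does not divide $4p$. Hence $(m,u,D,N)$ is admissible.

By (\ref{eqsiegel}) with $\eta=\eps/8$ and by (\ref{eqsize}),
$$h(-mD)\gg(N^4L^2)^{1/2-\eps/8}\ge N^2L^{1/2}.$$
The curve of Theorem~\ref{thecurve} therefore has $\gg N^5L^{1/2}\ge nL^{1/2}$ rational points, which is more than $n$ for large $p$. Its genus satisfies
$$g\ll MN^3\log p\ll n^{9/5}p^{-1+\eps/2}\log p .$$
Proposition~\ref{propcodes} completes the proof.
\end{proof}

\section{Almost all primes}\label{secmost}

The factor $m$ enlarges the genus more than it enlarges the number of points. We now show that for almost all primes one can take $m=1$, with $N$ of essentially any prescribed size between $p^{1/4}$ and $p^{1/2}$.

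Write $e(z)=e^{2\pi iz}$. We use the large sieve for square moduli of Baier and Zhao \cite{BZ} in its dual form. For $y,Z\ge1$, $\eta>0$ and complex numbers $\beta_{b,N}$, it gives
\begin{equation}\label{eqBZ}
\sum_{1\le c\le y}\Big|\sum_{N\le Z}\ \sum_{\substack{b\bmod N^2\\ \gcd(b,N)=1}}\beta_{b,N}\,e\Big(\frac{bc}{N^2}\Big)\Big|^2\ll_\eta(yZ)^\eta\big(Z^3+y+y^{1/2}Z^2\big)\sum_{b,N}|\beta_{b,N}|^2 .
\end{equation}
The classical large sieve \cite[Chapter 7]{IK} is the corresponding inequality for the reduced fractions $b/N$, with the factor $y+Z^2$ on the right. These inequalities handle $N$ below $p^{1/3}$. Above that point we average over $D$ instead, by means of a large sieve for Galois representations. That argument follows the method of Duke and Kowalski \cite{DK}, with positivity taken from Cauchy's identity as in Thorner and Zaman \cite{TZ}.

\begin{proposition}\label{proprep}
Fix $\delta>0$ and $\nu\in[1/4,1/2)$ with $\nu\ne1/3$. There is $\kappa>0$ such that all but $O(x^{1-\kappa})$ primes $p\in(x,2x]$ can be written as $4p=u^2+DN^2$, with integers satisfying
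$$u\ge0,\qquad x^{\nu-\delta}\le N\le3x^\nu,\qquad D\ge\tfrac12x^{1-2\nu},\qquad -D\equiv0,1\pmod4 .$$
\end{proposition}

\begin{proof}
We may assume that $x$ is large.

\emph{The case $\nu<1/3$.} Put $Z=x^\nu$ and $U=\lfloor\sqrt x\rfloor$, and let $N$ run over the primes in $(Z,2Z]$. Let $r(c)$ be the number of pairs $(N,u)$ with $1\le u\le U$ and $u^2\equiv c\pmod{N^2}$. Then
$$r(c)=\sum_N\ \sum_{b\bmod N^2}\beta_{b,N}\,e\Big(\frac{bc}{N^2}\Big),\qquad \beta_{b,N}=\frac1{N^2}\sum_{u=1}^Ue\Big(-\frac{bu^2}{N^2}\Big).$$
The terms with $b=0$ add up to $R=U\sum_NN^{-2}\gg\sqrt x/(Z\log x)$.

Since $U\le N^2$, the congruence $u_1^2\equiv u_2^2\pmod{N^2}$ has at most $2U$ solutions in $[1,U]^2$ with $N\nmid u_1$, and at most $(U/N)^2\le U$ with $N\mid u_1$. Parseval's identity now gives $\sum_{b,N}|\beta_{b,N}|^2\le3R$. Apply (\ref{eqBZ}) to the terms with $N\nmid b$, and the classical large sieve to the other terms with $b\ne0$. As $x^{1/4}\le Z\le x^{1/2}$, we obtain
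$$\sum_{1\le c\le8x}|r(c)-R|^2\le x^{1/2+o(1)}Z^2R .$$
So $r(c)=0$ for at most $x^{1/2+o(1)}Z^2/R\le x^{3\nu+o(1)}$ values of $c$, and $3\nu<1$.

If $r(4p)>0$, then $4p=u^2+DN^2$ with $DN^2\ge3x$ and $N$ an odd prime in $(Z,2Z]$. This representation has all the stated properties.

\emph{The case $\nu>1/3$.} Put $Y=x^{1-2\nu}$, and let $D$ run over the primes in $(Y,2Y]$ with $D\equiv3\pmod4$. Let $H_D$ be the Hilbert class field of $\Q(\sqrt{-D})$. A prime $p\in(x,2x]$ splits completely in $H_D$ if and only if $4p=u^2+DN^2$ is solvable. The group $\mathrm{Gal}(H_D/\Q)$ is generalized dihedral of order $2h(-D)$, and $h(-D)$ is odd \cite{Cox}. Its non-trivial irreducible representations are the quadratic character and the representations induced from non-trivial characters of the class group. They are real and monomial, of dimension at most $2$ and conductor $D$.

Let $\mathcal F$ be the set of these representations for all $D$. They are pairwise non-isomorphic, and $\#\mathcal F\le Y^{3/2+o(1)}$ by (\ref{eqsiegel}). For $\rho\in\mathcal F$ of conductor $D$, put $\alpha_\rho=\dim\rho/(2h(-D))$. For a prime $l$, let $A_\rho(l)$ be the action of a Frobenius element at $l$ on the inertia invariants of $\rho$. Let $r(p)$ be the number of $D$ such that $p$ splits completely in $H_D$. Decomposing the regular representations gives
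$$r(p)=R+\sum_{\rho\in\mathcal F}\alpha_\rho\,\mathrm{tr}A_\rho(p),\qquad R=\sum_D\frac1{2h(-D)}=Y^{1/2+o(1)},\qquad\sum_{\rho\in\mathcal F}\alpha_\rho^2\le R .$$

For $\rho,\sigma\in\mathcal F$ define numbers $\lambda_{\rho,\sigma}(c)$ by
$$L^*(z,\rho,\sigma)=\sum_{c\ge1}\lambda_{\rho,\sigma}(c)\,c^{-z}=\prod_l\det\big(1-l^{-z}A_\rho(l)\otimes A_\sigma(l)\big)^{-1}.$$
In particular $\lambda_{\rho,\sigma}(p)=\mathrm{tr}A_\rho(p)\,\mathrm{tr}A_\sigma(p)$. By Cauchy's identity,
$$\lambda_{\rho,\sigma}(l^k)=\sum_\pi s_\pi(A_\rho(l))\,s_\pi(A_\sigma(l)),$$
where $\pi$ runs over the partitions of $k$ and $s_\pi$ is the Schur polynomial in the eigenvalues. Its values here are real. By multiplicativity, $(\lambda_{\rho,\sigma}(c))_{\rho,\sigma}$ is a Gram matrix for every $c$, and hence it is positive semidefinite. Therefore
\begin{equation}\label{eqpos}
\sum_{x<p\le2x}|r(p)-R|^2\le e^2\sum_{\rho,\sigma}\alpha_\rho\alpha_\sigma\sum_{c\ge1}\lambda_{\rho,\sigma}(c)\,e^{-c/x}.
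\end{equation}

The tensor product of the inertia invariants of $\rho$ and $\sigma$ is contained in the inertia invariants of $\rho\otimes\sigma$. So $L^*(z,\rho,\sigma)$ is the Artin $L$-function of $\rho\otimes\sigma$ multiplied by at most eight factors $1-\xi l^{-z}$ with $|\xi|=1$. By Mackey's formula, $\rho\otimes\sigma$ is a direct sum of monomial representations. Its $L$-function is thus a product of Hecke $L$-functions, of total degree at most $4$ and total conductor at most $(2Y)^4$. It is entire unless $\rho=\sigma$, in which case its only pole is a simple pole at $z=1$.

Fix a small $\eta>0$. The convexity bound for Hecke $L$-functions \cite{Rad} shows that the residue at $z=1$ is $O(Y^\eta)$, and that $L^*(z,\rho,\sigma)\ll_\eta Y^2(2+|z|)^2$ on the line $\mathrm{Re}\,z=\eta$. The inner sum in (\ref{eqpos}) equals
$$\frac1{2\pi i}\int_{\mathrm{Re}\,z=2}L^*(z,\rho,\sigma)\,\Gamma(z)\,x^z\,dz .$$
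Moving the contour to $\mathrm{Re}\,z=\eta$, we find that it is $O(x^\eta Y^2)$ for $\rho\ne\sigma$, and $O(x^{1+\eta})$ for $\rho=\sigma$. By the Cauchy--Schwarz inequality, the right side of (\ref{eqpos}) is at most $x^{o(1)}(x+Y^2\#\mathcal F)R$. Hence $r(p)<R/2$ for at most
$$x^{o(1)}\big(xY^{-1/2}+Y^3\big)$$
primes $p\in(x,2x]$. This saves a power of $x$, because $0<1-2\nu<1/3$.

It remains to control $N$. Every representation has $1\le N\le\sqrt{8x/Y}\le3x^\nu$. The number of triples $(u,D,N)$ with $0\le u\le\sqrt{8x}$ and $1\le N<x^{\nu-\delta}$ is $O(x^{1-\delta}Y^{1/2})$. So at most $x^{1-\delta+o(1)}$ primes have $R/2$ or more representations of this kind. Every prime outside the two exceptional sets has a representation with $N\ge x^{\nu-\delta}$.
\end{proof}

\begin{theorem}\label{themost}
Let $0<\eps<1/2$. There is $\kappa>0$ such that all but $O(x^{1-\kappa})$ primes $p\le x$ have the following property. For every integer $n$ with $p\le n\le p^{3/2-\eps}$, there is a curve over $\F_p$ with more than $n$ rational points whose genus $g$ satisfies
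$$s_p(n)\le2g\le n^{3/2}p^{-3/4+\eps}.$$
\end{theorem}

\begin{proof}
By summing over dyadic intervals, it suffices to treat $p\in(x,2x]$ for large $x$. Put $\delta=\eps/12$. Choose a finite subset of $[1/4,1/2)\setminus\{1/3\}$ which meets every subinterval of $[1/4,1/2]$ of length $\delta$. Discard the primes which are exceptional in Proposition~\ref{proprep} for some $\nu$ in this set.

Let $p$ be a remaining prime and write $n=x^\theta$, so that $1<\theta\le3/2-\eps+o(1)$. Our set contains a $\nu$ with
$$\theta+5\delta\le\tfrac12+2\nu\le\theta+7\delta .$$
Take the corresponding representation $4p=u^2+DN^2$. We have $N\ge3$ and $D>4$. Also $u\ne0$, since $N^2$ does not divide $4p$, and $u,N<p$. So $(1,u,D,N)$ is admissible. By (\ref{eqsiegel}), the curve of Theorem~\ref{thecurve} has
$$\#X(\F_p)\gg x^{1/2-\nu-\delta}\,x^{3\nu-3\delta}\ge nx^\delta,\qquad g\ll x^{3\nu}\le n^{3/2}x^{-3/4+21\delta/2}.$$
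As $21\delta/2<\eps$, the theorem follows from Proposition~\ref{propcodes}.
\end{proof}

We close this section by stating the consequences for a given length.

\begin{corollary}\label{corappl}
Let $0<\eps<1/5$, let $n$ be sufficiently large in terms of $\eps$, and put $s=n^{1-\eps/2}$. The following hold for every prime $p\ge n^{4/5+\eps}$, and for some prime $p\le n^{2/3+\eps}$.
\begin{enumerate}
\item For $1\le k\le n$ there is a linear $[n,k]$ code over $\F_p$ of minimum distance at least $n-k+1-s$.
\item For integers $\ell\ge1$ and $0\le t<r\le n$ with $r-t\ge\ell+s$, there is a linear ramp secret sharing scheme with $n$ shares in $\F_p$, secrets in $\F_p^\ell$, $t$-privacy and $r$-reconstruction.
\item For positive integers with $\ell+d_z+d_x\le n+2-s$, there is an asymmetric quantum code with parameters $[[n,\ell,\ge d_z/\ge d_x]]_p$.
\end{enumerate}
\end{corollary}

\begin{proof}
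By Proposition~\ref{propcodes} and the translations in Section~\ref{secintro}, it suffices to find a curve with more than $n$ points and $2g\le s$. (The first claim is trivial for $k>n-g$.) For $p\ge n$ take the projective line. For $n^{4/5+\eps}\le p<n$ apply Theorem~\ref{theall} with $\eps/8$ in place of $\eps$. Finally, the interval $(\frac12n^{2/3+\eps},n^{2/3+\eps}]$ contains a prime which is not exceptional in Theorem~\ref{themost}, again applied with $\eps/8$. For this prime $2g\ll n^{1-3\eps/4+\eps/8}$.
\end{proof}

\begin{remark}
Our pairs consist of evaluation codes, so they are also suited to multiparty computation. The construction of Chen and Cramer \cite{CC}, applied to the same curves, gives strongly multiplicative schemes over these prime fields which tolerate $n/3-O(n^{1-\eps/2})$ corrupted participants.
\end{remark}

\section{Concluding remarks}\label{seccon}

Theorem~\ref{themost} is the best that Theorem~\ref{thecurve} can give. Indeed, $DN^2<4p$, so the number $n=h(-mD)\mu(N)$ is at most $N^2(mp)^{1/2+o(1)}$. For $N\ge7$ the genus is $\gg mN^3$, and this is at least $n^{3/2}p^{-3/4-o(1)}$. In particular the construction is of no use beyond length $p^{3/2+o(1)}$. It does not improve the lower bounds on Ihara's constant, which concern a fixed $p$ and unbounded length. We do not know whether $s_p(n)/n$ can be bounded by a negative power of $p$ at length $p^2$.

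We expect the bound of Theorem~\ref{themost} to hold for all large primes. This would follow if the exceptional sets in Proposition~\ref{proprep} were empty for large $x$. Because we use Siegel's theorem, our thresholds for ``sufficiently large'' are not effective. For a given prime, however, one can list the solutions of (\ref{eqmain}), and Theorem~\ref{thecurve} then gives explicit parameters.

\appendix
\section{Proof of Lemma~\ref{lembox}}\label{apa}

\begin{proof}
Expand the indicator functions of $I$ and $J$ modulo $N^2$ as
$$\sum_ja_j\,e(ju/N^2)\qquad\text{and}\qquad\sum_kb_k\,e(km/N^2),$$
where $|j|,|k|<N^2/2$. Then $a_0=\#I/N^2$ and $b_0=\#J/N^2$, and summing geometric series gives $|a_j|,|b_j|\le1/\max(1,|j|)$. In a solution, $u$ is a unit modulo $N^2$ and $m\equiv cu^{-2}$. So the number of solutions is $\sum_{j,k}a_jb_kS(j,k)$, where
$$S(j,k)=\sum_{u\in(\Z/N^2\Z)^*}e\Big(\frac{ju+kcu^{-2}}{N^2}\Big).$$
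The term $j=k=0$ is the main term of the lemma.

Write $u=v(1+Ny)$ with $1\le v<N$ and $y$ modulo $N$. Then
$$ju+kcu^{-2}\equiv jv+kcv^{-2}+Ny\,(jv-2kcv^{-2})\pmod{N^2}.$$
The sum over $y$ vanishes unless $jv^3\equiv2kc\pmod N$. If $N$ does not divide both $j$ and $k$, this congruence has at most three solutions $v$, and so $|S(j,k)|\le3N$. These terms contribute $O(N\log^2N)$.

For the remaining terms, $j$ and $k$ are multiples of $N$, not both zero. The sum of $|a_jb_k|$ over them is $O(N^{-1}\log N)$. As $|S(j,k)|\le N^2$, they contribute $O(N\log N)$.
\end{proof}

\end{document}
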